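\documentclass[10pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,cite}

\def\eps{\varepsilon}
\def\bR{{\mathbb R}}
\def\bB{{\mathbb B}}
\def\bS{{\mathbb S}}
\def\cM{{\mathcal M}}
\def\dd{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Staircase Envelopes: A Short Proof of Staircase Optimality in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Melbourne, Diaz, and Asoodeh
that staircase noise is optimal among query-independent additive mechanisms
satisfying pure differential privacy, for every dimension, norm, and
norm-monotone cost. We integrate the noise density over spheres and compare the
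resulting function of the radius with an envelope defined by a single infimum.
The envelope is a mixture of staircases, and optimality follows from one
pointwise inequality. The argument needs no rearrangement, Brunn--Minkowski
inequality, compactness of sets of measures, or analysis of extreme points.
\end{abstract}

\section{Introduction}
Differential privacy (DP)~\cite{DMNS} limits how much one person's record can
influence the distribution of a released statistic. The most common way to
achieve it for a query $q$ with values in $\bR^n$ is to release
\[
M_X(D)=q(D)+X,
\]
where the law of the noise $X$ does not depend on the dataset $D$. Suppose that
all we know about $q$ is that changing one record moves it by at most $\Delta$
in a given norm $\|\cdot\|$. The noise must then protect every such query, and
the mechanism is called \emph{query-independent}. The design problem is to find
the admissible noise with the smallest expected cost $\mathbb E[\Phi(X)]$. We
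consider \emph{norm-monotone} costs, that is, nondecreasing functions of $\|x\|$.

For $n=1$, Geng and Viswanath~\cite{GV} showed, under a growth condition on the
cost, that the answer is a \emph{staircase} density
\[
f_\gamma(x)\propto
\exp\Big(-\eps\Big\lfloor\tfrac{\|x\|}{\Delta}-\gamma\Big\rfloor\Big),
\qquad \gamma\in[0,1].
\]
The case of $n=2$ and $\ell_1$ cost was settled in~\cite{GV2,GKOV}, where the
extension to all dimensions was conjectured. Kulesza, Suresh, and
Wang~\cite{KSW} proved the conjecture, for any norm and the cost
$\Phi(x)=\|x\|$. Melbourne, Diaz, and Asoodeh~\cite{MDA} then obtained the
following general result.

\begin{theorem}[Informal; \cite{MDA}]\label{thm:informal}
In every dimension, for every norm and every norm-monotone cost, some staircase
density has the least expected cost among the noise distributions of all
query-independent $\eps$-DP additive mechanisms.
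\end{theorem}

The proof in~\cite{MDA} has three stages. The density is first made radial and
decreasing by rearrangement, which preserves privacy by the Brunn--Minkowski
inequality. It is next replaced by a geometrically decaying density of the same
mass. Finally, the set of such densities is shown to be weakly compact, its
extreme points are classified, and the Krein--Milman theorem is applied.

In this work, we give a direct proof of the same theorem. Take $\Delta=1$, and
let $\rho(r)$ be the integral of the noise density over all directions at radius
$r$. Let $\lambda$ be the least cost of a staircase, and let $a$ be the radius
at which $\Phi$ crosses the level $\lambda$. The proof rests on the function
\begin{equation}\label{eq:intro}
h(r)=\inf_{s\ge a}\,e^{\eps\lceil s-r\rceil}\rho(s).
\end{equation}
Whatever the shape of $\rho$, this function decreases and satisfies
$h(r+1)=e^{-\eps}h(r)$, so it is a mixture of staircases
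(Lemma~\ref{lem:mixture}). It lies above $\rho$ where the cost is below
$\lambda$, and below $\rho$ where the cost is above $\lambda$
(Lemma~\ref{lem:envelope}). Hence the integral of $\Phi-\lambda$ against $\rho$
is at least its integral against $h$, which is nonnegative by the choice of
$\lambda$. The comparison does not require $h$ to have unit mass.

\subsection{More Related Work}
Staircase-shaped noise on the line was also found by Soria-Comas and
Domingo-Ferrer~\cite{SCDF}. Its smooth counterpart for a general norm is the
$K$-norm mechanism of Hardt and Talwar~\cite{HT}.

Several of our ingredients have precedents. Averaging over $\ell_1$ layers is
the first step in~\cite{GV2}, where it is justified for $n=2$ by a combinatorial
construction. The description of a staircase as a geometric mixture of uniform
distributions appears in~\cite{GV,GKOV}. The closest antecedent
of~\eqref{eq:intro} is in~\cite[App.~D]{MDA}. There, a profile that is already
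decreasing is kept on $[a,a+1)$ and continued geometrically in both directions,
so that the new profile crosses the old one once. For decreasing $\rho$, that
construction agrees with~\eqref{eq:intro}. Our contribution is the observation
that~\eqref{eq:intro} produces monotonicity, geometric decay, and the crossing
at once for an \emph{arbitrary} private profile, which makes rearrangement
unnecessary.

The formula itself is a signed variant of McShane's formula for Lipschitz
extension~\cite{McShane}. A related infimum was used by Borgs et
al.~\cite{BCSZ} to extend private algorithms. Subtracting the optimal value in
order to drop a normalization is a standard device in fractional
programming~\cite{Dinkelbach}. None of the results cited in this subsection is
used in our proof.

\subsection{Paper Organization}
Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:envelope}
constructs the envelope and writes it as a mixture of staircases, and
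Section~\ref{sec:main} deduces the theorem. Section~\ref{sec:discussion}
discusses the scope of the method. Appendix~\ref{app:standard} verifies two
standard facts on densities and polar coordinates.
Appendix~\ref{app:domination}, which the theorem does not need, derives
stochastic domination from the same envelope.

\subsection{Notation}
Fix $n\ge1$, $\eps>0$, and a norm $\|\cdot\|$ on $\bR^n$. We write
$b\coloneqq e^{-\eps}$, $\bB\coloneqq\{x:\|x\|<1\}$, and
$\bS\coloneqq\{x:\|x\|=1\}$. The Lebesgue measure of $A$ is $|A|$.
``Decreasing'' means nonincreasing, and $0\cdot\infty=0$.

\section{Basic Definitions and Preliminaries}\label{sec:prelim}
In this section, we describe the admissible noise distributions, the costs, and
the staircase family.

\subsection{Differential Privacy}
A mechanism $M$ is $\eps$-DP if $\Pr(M(D)\in A)\le e^\eps\Pr(M(D')\in A)$ for
all measurable $A$ and all neighboring datasets $D,D'$. Thus $M_X$ is $\eps$-DP
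for every query of sensitivity at most $\Delta>0$ exactly when the law $\mu$ of
$X$ satisfies
\begin{equation}\label{eq:shift}
\mu(A)\le e^\eps\mu(A+u)
\qquad\text{for all Borel $A\subseteq\bR^n$ and all $\|u\|\le\Delta$.}
\end{equation}
Let $\cM_n(\Delta,\eps)$ be the set of probability measures
satisfying~\eqref{eq:shift}. In~\cite{MDA} this set is defined through
densities. The two descriptions agree by the following folklore lemma, proved in
Appendix~\ref{app:standard}.

\begin{lemma}\label{lem:density}
Every $\mu\in\cM_n(\Delta,\eps)$ has a bounded Borel density $f$ such that
\begin{equation}\label{eq:pointwise}
f(x)\le e^\eps f(y)\qquad\text{whenever }\|x-y\|\le\Delta.
\end{equation}
Conversely, every probability density satisfying~\eqref{eq:pointwise} defines an
element of $\cM_n(\Delta,\eps)$.
\end{lemma}

\begin{assumption}\label{ass:cost}
The cost is $\Phi(x)=\varphi(\|x\|)$, where $\varphi:[0,\infty)\to[0,\infty]$ is
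nondecreasing.
\end{assumption}

We impose no continuity, finiteness, or growth condition on $\varphi$. A
real-valued norm-monotone cost satisfies Assumption~\ref{ass:cost} after
subtracting $\Phi(0)$.

\subsection{Staircase Mechanisms}
\begin{definition}[Staircase mechanism \cite{GV,GKOV}]
For $\gamma\in[0,1]$, let $f_\gamma$ be the probability density proportional to
$b^k$ on $\{x:(k-1+\gamma)\Delta\le\|x\|<(k+\gamma)\Delta\}$, $k=0,1,\dots$. The
staircase mechanism $M_\gamma$ adds noise with density $f_\gamma$.
\end{definition}

Replacing $\|\cdot\|$ by $\|\cdot\|/\Delta$ and $\varphi(r)$ by
$\varphi(\Delta r)$ turns the sensitivity into $1$ without changing the cost,
the admissible measures, or the staircase densities. \emph{We therefore take
$\Delta=1$ in the rest of the paper}, except in the statement of
Theorem~\ref{thm:main}. Define
\begin{equation}\label{eq:S}
S_\gamma(r)\coloneqq\sum_{k=0}^\infty b^k\,\mathbf 1\{r<k+\gamma\},
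\qquad r\ge0.
\end{equation}
For $k-1+\gamma\le r<k+\gamma$ the sum equals $b^k/(1-b)$. Hence
\[
f_\gamma(x)=\frac{S_\gamma(\|x\|)}{Z(\gamma)},\qquad
Z(\gamma)\coloneqq|\bB|\sum_{k=0}^\infty b^k(k+\gamma)^n\in(0,\infty).
\]
It is immediate from~\eqref{eq:S} that $S_\gamma$ is decreasing and that
\begin{equation}\label{eq:Sfacts}
S_\gamma(r+1)=bS_\gamma(r),\qquad bS_1=S_0\le S_\gamma\le S_1.
\end{equation}
If $\|x-y\|\le1$, then $S_\gamma(\|y\|)\ge S_\gamma(\|x\|+1)=bS_\gamma(\|x\|)$.
So $f_\gamma$ satisfies~\eqref{eq:pointwise}, and $M_\gamma$ is $\eps$-DP.

\subsection{Polar Coordinates}
There is a finite, nonzero Borel measure $\sigma$ on $\bS$ such that, for every
Borel $g:\bR^n\to[0,\infty]$,
\begin{equation}\label{eq:polar}
\int_{\bR^n}g(x)\dd x
=\int_0^\infty\!\!\int_{\bS}g(r\theta)\,\sigma(\mathrm d\theta)\,r^{n-1}\dd r.
\end{equation}
This is the Euclidean formula after a substitution; see
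Appendix~\ref{app:standard}.

\section{From Differential Privacy to Staircase Envelopes}\label{sec:envelope}
In this section, we associate a mixture of staircases with each admissible noise
distribution. Fix $\mu\in\cM_n(1,\eps)$, let $f$ be the density from
Lemma~\ref{lem:density}, and define the \emph{radial profile}
\[
\rho(r)\coloneqq\int_{\bS}f(r\theta)\,\sigma(\mathrm d\theta),\qquad r\ge0.
\]
The function $\rho$ is bounded and Borel, and by~\eqref{eq:polar} the norm of
the noise has density $\rho(r)r^{n-1}$. For $r<s$, the segment from $r\theta$ to
$s\theta$ can be cut into $\lceil s-r\rceil$ pieces of length at most $1$.
Applying~\eqref{eq:pointwise} to each piece and integrating over $\theta$ gives
\begin{equation}\label{eq:chain}
\rho(r)\le e^{\eps\lceil s-r\rceil}\rho(s),\qquad 0\le r\le s,
\end{equation}
the case $r=s$ being trivial.

\begin{definition}
A function $h:[0,\infty)\to[0,\infty)$ is \emph{geometric} if it is decreasing
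and $h(r+1)=b\,h(r)$ for all $r\ge0$.
\end{definition}

The next lemma is the key step. The exponent in it is allowed to be negative.

\begin{lemma}\label{lem:envelope}
For every $a\ge0$, the envelope
\[
h_a(r)\coloneqq\inf_{s\ge a}\,e^{\eps\lceil s-r\rceil}\rho(s),\qquad r\ge0,
\]
is geometric. Moreover, $h_a\ge\rho$ on $[0,a]$ and $h_a\le\rho$ on
$[a,\infty)$.
\end{lemma}

\begin{proof}
For each $s$, the function $r\mapsto e^{\eps\lceil s-r\rceil}\rho(s)$ is
geometric, and therefore so is the infimum. If $r\le a$, every term in the
infimum is at least $\rho(r)$ by~\eqref{eq:chain}. If $r\ge a$, the term $s=r$
equals $\rho(r)$.
\end{proof}

A decreasing function that vanishes at infinity is a mixture of indicators of
intervals. For a geometric function, these indicators group into staircases.

\begin{lemma}\label{lem:mixture}
If $h$ is geometric, there is a finite nonnegative measure $\nu$ on $(0,1]$ such
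that
\[
h(r)=\int_{(0,1]}S_\gamma(r)\,\nu(\mathrm d\gamma)
\]
for all but countably many $r\ge0$.
\end{lemma}

\begin{proof}
Replacing $h(r)$ by $\lim_{s\downarrow r}h(s)$ changes countably many values and
keeps $h$ geometric, so assume that $h$ is right-continuous. Since $h$ decreases
to $0$, there is a finite Borel measure $m$ on $(0,\infty)$ with
$m((r,\infty))=h(r)$ for all $r\ge0$. The identity $m(E+1)=b\,m(E)$ holds for
these half-lines, and hence for all Borel $E\subseteq(0,\infty)$. Let $\nu$ be
the restriction of $m$ to $(0,1]$. Then
\[
h(r)=\sum_{k=0}^\infty m\big((r,\infty)\cap(k,k+1]\big)
=\sum_{k=0}^\infty b^k\,\nu\big(\{\gamma:r<k+\gamma\}\big)
=\int_{(0,1]}S_\gamma(r)\,\nu(\mathrm d\gamma).\qedhere
\]
\end{proof}

\section{Optimality of the Staircase Mechanism}\label{sec:main}
We now combine the two lemmas to prove the formal version of
Theorem~\ref{thm:informal}, which is \cite[Theorem~6]{MDA}.

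\begin{theorem}\label{thm:main}
Let $\eps,\Delta>0$, let $\Phi$ satisfy Assumption~\ref{ass:cost}, and put
$J(\gamma)\coloneqq\int\Phi(x)f_\gamma(x)\dd x$. Then
\begin{equation}\label{eq:main}
\inf_{\mu\in\cM_n(\Delta,\eps)}\int_{\bR^n}\Phi\dd\mu
=\inf_{\gamma\in[0,1]}J(\gamma),
\end{equation}
and the infimum on the right is attained at some $\gamma^*\in[0,1]$. In
particular, $M_{\gamma^*}$ is optimal among all query-independent $\eps$-DP
additive mechanisms.
\end{theorem}

\begin{proof}
Take $\Delta=1$. Every $f_\gamma$ is admissible, so the left side
of~\eqref{eq:main} is at most the right side. For the reverse inequality, fix
$\mu\in\cM_n(1,\eps)$ and a finite $\lambda$ with
$0\le\lambda\le\inf_\gamma J(\gamma)$. It suffices to show that
$\int\Phi\dd\mu\ge\lambda$; this also covers the case
$\inf_\gamma J(\gamma)=\infty$.

We cannot have $\varphi<\lambda$ everywhere, since that would give
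$J(\gamma)<\lambda$. Thus $a\coloneqq\inf\{r\ge0:\varphi(r)\ge\lambda\}$ is
finite, and the weight
\[
w(r)\coloneqq(\varphi(r)-\lambda)\,r^{n-1}
\]
is nonpositive on $[0,a)$ and nonnegative on $(a,\infty)$. Let $\rho$ be the
radial profile of $\mu$. By Lemma~\ref{lem:envelope}, $w\rho\ge wh_a$ at every
$r\ne a$. With $\nu$ given by Lemma~\ref{lem:mixture} for $h_a$, we obtain
\begin{align*}
\int_{\bR^n}\Phi\dd\mu-\lambda
=\int_0^\infty w\rho\dd r
\ \ge\ \int_0^\infty wh_a\dd r
&=\int_{(0,1]}\Big(\int_0^\infty wS_\gamma\dd r\Big)\nu(\mathrm d\gamma)\\
&=\int_{(0,1]}\frac{Z(\gamma)}{\sigma(\bS)}\big(J(\gamma)-\lambda\big)\,
\nu(\mathrm d\gamma)\ \ge\ 0.
\end{align*}
The first and last equalities use~\eqref{eq:polar}. The negative part of $w$ is
integrable and $\rho$, $h_a$, $S_\gamma$ are bounded, so all the integrals exist
in $(-\infty,\infty]$. The middle equality is Tonelli's theorem applied to the
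positive and negative parts of $w$. This proves~\eqref{eq:main}.

For attainment, recall from~\eqref{eq:Sfacts} that $bS_1\le S_\gamma\le S_1$. If
$\Phi(x)S_1(\|x\|)$ is not integrable, then $J\equiv\infty$ and every $\gamma$
is a minimizer. Otherwise, note that $\gamma_j\to\gamma$ implies
$S_{\gamma_j}(r)\to S_\gamma(r)$ for all $r\notin\gamma+\mathbb Z$. By dominated
convergence, $\int\Phi(x)S_\gamma(\|x\|)\dd x$ and $Z(\gamma)>0$ are continuous
in $\gamma$. Their ratio $J$ therefore attains its minimum on $[0,1]$.
\end{proof}

\section{Discussion and Limitations}\label{sec:discussion}
The lower bound uses privacy only through~\eqref{eq:chain}, which compares
points on a common ray from the origin. The dimension enters only as the factor
$r^{n-1}$ in a weight whose sign is all that matters. This explains why no
geometric inequality is needed. Convexity of the unit ball is used only to check
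that staircase noise is private.

The rearrangement approach also yields a comparison that does not depend on the
cost \cite[Lemma~1]{MDA}. The envelope recovers it if $a$ is chosen to match the
mass instead of the cost. We prove the following in
Appendix~\ref{app:domination}.

\begin{proposition}\label{prop:domination}
Let $X\sim\mu\in\cM_n(1,\eps)$. There is a probability measure $\pi$ on $(0,1]$
such that a random vector $Y$ with density $\int f_\gamma\,\pi(\mathrm d\gamma)$
satisfies $\Pr(\|Y\|>t)\le\Pr(\|X\|>t)$ for all $t\ge0$.
\end{proposition}

We do not reprove the results of~\cite{MDA} that rearrangement preserves privacy
and that staircases are the extreme points of a compact convex set. They have
independent interest, but Theorem~\ref{thm:main} does not require them. Like the
earlier proof, ours needs cost and sensitivity to be measured in the same norm.
For mismatched norms the best offset $\gamma$ may vary from ray to ray, and the
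resulting density need not be private.

\begin{thebibliography}{99}
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith, ``Calibrating
noise to sensitivity in private data analysis,'' in \emph{Proc. TCC}, 2006,
pp.~265--284.

\bibitem{GV} Q.~Geng and P.~Viswanath, ``The optimal noise-adding mechanism in
differential privacy,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, pp.~925--951,
2016.

\bibitem{GV2} Q.~Geng and P.~Viswanath, ``The optimal mechanism in differential
privacy: Multidimensional setting,'' arXiv:1312.0655, 2013.

\bibitem{GKOV} Q.~Geng, P.~Kairouz, S.~Oh, and P.~Viswanath, ``The staircase
mechanism in differential privacy,'' \emph{IEEE J. Sel. Topics Signal Process.},
vol.~9, pp.~1176--1184, 2015.

\bibitem{KSW} A.~Kulesza, A.~T. Suresh, and Y.~Wang, ``General staircase
mechanisms for optimal differential privacy,'' in \emph{Proc. AISTATS}, PMLR
vol.~258, 2025, pp.~4564--4572.

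\bibitem{MDA} J.~Melbourne, M.~Diaz, and S.~Asoodeh, ``Staircase mechanisms:
Optimal additive noise for differential privacy in any dimension,''
arXiv:2601.14597, 2026.

\bibitem{SCDF} J.~Soria-Comas and J.~Domingo-Ferrer, ``Optimal data-independent
noise for differential privacy,'' \emph{Inform. Sci.}, vol.~250, pp.~200--214,
2013.

\bibitem{HT} M.~Hardt and K.~Talwar, ``On the geometry of differential
privacy,'' in \emph{Proc. STOC}, 2010, pp.~705--714.

\bibitem{McShane} E.~J. McShane, ``Extension of range of functions,''
\emph{Bull. Amer. Math. Soc.}, vol.~40, pp.~837--842, 1934.

\bibitem{BCSZ} C.~Borgs, J.~Chayes, A.~Smith, and I.~Zadik, ``Private algorithms
can always be extended,'' arXiv:1810.12518, 2018.

\bibitem{Dinkelbach} W.~Dinkelbach, ``On nonlinear fractional programming,''
\emph{Management Sci.}, vol.~13, pp.~492--498, 1967.

\bibitem{Folland} G.~B. Folland, \emph{Real Analysis: Modern Techniques and
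Their Applications}, 2nd~ed. Wiley, 1999.
\end{thebibliography}

\appendices

\section{Proofs of Lemma~\ref{lem:density} and Formula~\eqref{eq:polar}}
\label{app:standard}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Take $\Delta=1$. Integrating~\eqref{eq:shift} over $u\in\bB$ and using Tonelli's
theorem gives, for every Borel set $A$,
\[
|\bB|\,\mu(A)\le e^\eps\int_{\bR^n}\mu(A+u)\dd u
=e^\eps\int_{\bR^n}|x-A|\,\mu(\mathrm dx)=e^\eps|A|.
\]
Thus $\mu$ is absolutely continuous, and the Borel function
\[
f(x)\coloneqq\limsup_{j\to\infty}\frac{\mu(x+j^{-1}\bB)}{|j^{-1}\bB|}
\]
is bounded by $e^\eps/|\bB|$. By the Lebesgue differentiation theorem
\cite[Theorem~3.21]{Folland}, the averages of an integrable function over
$x+t\bB$ converge to its value at $x$ as $t\downarrow0$, for almost every $x$.
So $f$ is a density of $\mu$. Applying~\eqref{eq:shift} with $A=x+j^{-1}\bB$ and
$u=y-x$ gives~\eqref{eq:pointwise}. For the converse, integrate
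$f(x)\le e^\eps f(x+u)$ over $x\in A$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:polar}]
Let $\mathrm d\omega$ be surface measure on the Euclidean unit sphere (counting
measure if $n=1$). In Euclidean polar coordinates \cite[Theorem~2.49]{Folland},
the substitution $t=r/\|\omega\|$ gives
\[
\int_{\bR^n}g(x)\dd x
=\int\!\!\int_0^\infty g(t\omega)\,t^{n-1}\dd t\dd\omega
=\int\!\!\int_0^\infty g\Big(r\frac{\omega}{\|\omega\|}\Big)r^{n-1}\dd r\,
\frac{\mathrm d\omega}{\|\omega\|^n}.
\]
Take $\sigma$ to be the image of the finite measure
$\|\omega\|^{-n}\dd\omega$ under $\omega\mapsto\omega/\|\omega\|$.
\end{proof}

\section{Proof of Proposition~\ref{prop:domination}}\label{app:domination}
Write $I(g)\coloneqq\int_0^\infty g(r)r^{n-1}\dd r$. Then $I(\rho)=1$, and $I$
is finite on geometric functions. The envelopes $h_a$ increase with $a$, and
$I(h_0)\le1$ because $h_0\le\rho$. Set
$c\coloneqq\sup\{a\ge0:I(h_a)\le1\}$. We claim that there is a geometric $H$
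with
\begin{equation}\label{eq:H}
I(H)=1,\qquad H\ge\rho\ \text{ on }[0,c),\qquad H\le\rho\ \text{ on }(c,\infty).
\end{equation}

If $c=\infty$, let $H\coloneqq\sup_ah_a$. Then $H\ge\rho$, and $I(H)\le1$ by
monotone convergence, so $I(H)=1$. The function $H$ is decreasing and satisfies
$H(r+1)=bH(r)$. Since $I(H)<\infty$, it is finite, and hence geometric.

If $c<\infty$, let $h^+\coloneqq\inf_{a>c}h_a$ and
$h^-\coloneqq\sup_{a<c}h_a$, with $h^-\coloneqq h_0$ when $c=0$. Both functions
are geometric, and by Lemma~\ref{lem:envelope} both satisfy the two pointwise
inequalities in~\eqref{eq:H}. Dominated convergence gives
$I(h^-)\le1\le I(h^+)$, so a convex combination $H$ of $h^-$ and $h^+$
satisfies~\eqref{eq:H}.

Let $Y$ have density $H(\|x\|)/\sigma(\bS)$, so that $\|Y\|$ has density
$H(r)r^{n-1}$. By Lemma~\ref{lem:mixture}, the density of $Y$ equals
$\int f_\gamma\,\pi(\mathrm d\gamma)$ almost everywhere, where
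$\pi(\mathrm d\gamma)\coloneqq Z(\gamma)\nu(\mathrm d\gamma)/\sigma(\bS)$.
Integrating shows that $\pi$ is a probability measure. For $t\ge c$,
\eqref{eq:H} gives $\Pr(\|Y\|>t)\le\Pr(\|X\|>t)$ directly. For $t<c$, it gives
$\Pr(\|Y\|\le t)\ge\Pr(\|X\|\le t)$, which is the same inequality.
\hfill$\square$

\end{document}
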